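\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{mtheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\TT}{\mathbb T}
\newcommand{\OO}{\mathcal O}
\newcommand{\Oe}{\OO_\epsilon(G)}
\newcommand{\Ol}{\OO_\epsilon(L)}
\newcommand{\D}{\mathcal D}
\newcommand{\R}{\mathcal R}
\renewcommand{\SS}{\mathcal S}
\newcommand{\g}{\mathfrak g}
\newcommand{\liel}{\mathfrak l}
\newcommand{\lieh}{\mathfrak h}
\newcommand{\ia}{\mathfrak a}
\newcommand{\uu}{\mathbf u}
\newcommand{\Lt}{\widetilde L}
\newcommand{\Nt}{\widetilde N}
\newcommand{\Ga}{\Gamma}
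\newcommand{\ot}{\otimes}
\newcommand{\sw}[1]{_{(#1)}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Fr}{Fr}

\begin{document}

\title[Quantum subgroups at roots of 1]
{Quantum subgroups at roots of 1:\\ a short proof of the classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the classification, due to Andruskiewitsch and
Garc\'ia, of the Hopf algebra quotients of $\Oe$. Here $G$ is simple and simply
connected, and $\epsilon$ has odd order $\ell>1$, prime to $3$ in type $G_2$.
The quotients correspond to closed subgroups of finite covers of intersections
of two parabolic subgroups. One condition on the original parameters has to be
corrected, and we show by an example that the correction is necessary.
\end{abstract}

\maketitle

\section{Introduction and preliminaries}

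\subsection{Introduction}
Let $G$ be a simply connected simple algebraic group over $\CC$. Fix a root of
unity $\epsilon$ of odd order $\ell>1$, with $\ell$ prime to $3$ in type $G_2$.
We classify the quantum subgroups of $G$ at $\epsilon$, that is, the Hopf
algebra quotients of the quantized coordinate algebra $\Oe$.

Questions of this kind go back to Podle\'s \cite{P}. M\"uller \cite{M2} treated
the finite-dimensional quotients in type $A$, and Andruskiewitsch and Garc\'ia
\cite{AG} treated all quotients in all types. Their classification has been
adapted to other quantum groups and other roots of unity in \cite{G,GG,GV}.
The proof in \cite{AG} is the only one we know for general $G$. It uses PBW
bases of integral forms, a retraction onto the Frobenius--Lusztig kernel, a
pushout followed by a second quotient, and an embedding of $\Oe$ into a tensor
product of quantum Borel algebras. The proof below uses none of these. It rests
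on two observations.

\begin{itemize}
\item A highest weight line in a fundamental module that is stable under the
finite part of a quantum subgroup is stable under the whole quantum subgroup.
The obstruction is a nilpotent regular function on an algebraic group, so it
vanishes (Proposition \ref{prop:lift}).
\item The quantum stabilizer of a set of highest and lowest weight lines
contains a central Hopf subalgebra $\OO(\Lt)$, larger in general than the image
of $\OO(G)$. A single application of faithfully flat descent over $\OO(\Lt)$
produces the quotients, distinguishes them, and shows that there are no others.
\end{itemize}

The statement in \cite{AG} needs a correction. There, each subgroup datum is
claimed to give an extension with prescribed kernel and cokernel
\cite[Thm.~2.17]{AG}, and this is how the bijection of \cite[Thm.~1]{AG} is
defined. For some data no such extension exists (Example \ref{ex:counter}).
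We therefore change one equation in the definition of a datum, and prove the
theorem with this change for all $G$, all $\ell$ as above and all quotients.
The bare assertions of \cite[Thms.~1 and 2]{AG}, that certain sets are in
bijection, remain true; we deduce them in Corollary \ref{cor:printed}.

The two invariants we attach to a quotient, the algebra $\Ol$, and the use of
central group-like elements come from \cite{M2,AG}. Lemmas \ref{lem:sub} and
\ref{lem:descent} are known, and we prove them for completeness. Using the
$R$-matrix to commute extremal matrix coefficients is a classical device, see
\cite{LS}. To our knowledge, Proposition \ref{prop:lift}, the use of the cover
$\Lt$, and the correction are new.

\subsection{Statement of the main result}
Fix a maximal torus $T\subseteq G$ with Lie algebra $\lieh$, simple roots
$\alpha_1,\dots,\alpha_n$, Chevalley generators $e_i,f_i$ of the Lie algebra
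$\g$ of $G$, and fundamental weights $\varpi_i$. Let $P$ be the weight lattice.

Given $I_+,I_-\subseteq\{1,\dots,n\}$, put $I=I_+\cup I_-$ and let $I^c$ be its
complement. Let $\liel$ be the Lie algebra generated by $\lieh$, the $e_i$ with
$i\in I_+$ and the $f_i$ with $i\in I_-$. Consider the fundamental
representations of $G$. The common stabilizer of their highest weight lines of
weights $\varpi_i$, $i\notin I_-$, is a parabolic subgroup. So is the common
stabilizer of their lowest weight lines of weights $-\varpi_i$, $i\notin I_+$.
Let $L$ be the intersection of these two subgroups. Its Lie algebra is $\liel$,
and it is connected, like every intersection of two parabolic subgroups
\cite[14.22]{Bo}.

The elements of $X=\bigoplus_{i\in I^c}\ZZ\varpi_i$ extend to characters of
$L$. Define
\[
\Lt=\{(g,z)\in L\times\Hom(X,\CC^\times):\
z(\lambda)^\ell=\lambda(g)\text{ for all }\lambda\in X\}.
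\]
The projection $\Lt\to L$ is onto. Its kernel is the finite group
$\TT_{I^c}=\Hom(X/\ell X,\CC^\times)$, whose character group is $X/\ell X$.

\begin{definition}\label{def:datum}
A \emph{subgroup datum} $\D=(I_+,I_-,N,\Ga,\delta)$ consists of
\begin{itemize}
\item subsets $I_+,I_-\subseteq\{1,\dots,n\}$;
\item a subgroup $N\subseteq X/\ell X$, whose preimage in $X$ we denote by $\Nt$;
\item a closed subgroup $\Ga\subseteq L$;
\item a homomorphism $\delta$ from $\Nt$ to the character group $\widehat\Ga$
such that
\begin{equation}\label{eq:delta}
\delta(\ell\lambda)=\lambda|_\Ga\qquad\text{for all }\lambda\in X.
\end{equation}
\end{itemize}
\end{definition}

In \cite{AG}, the group $\Ga$ comes with an embedding $\sigma$ in $L$, and
passing to equivalence classes of data amounts to identifying $\Ga$ with
$\sigma(\Ga)$. The only real difference is that $\delta$ is defined on $N$
there. In other words, \eqref{eq:delta} is replaced by $\delta(\ell\lambda)=1$.

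\begin{mtheorem}\label{thm:main}
The constructions of Section \ref{sec:construct} give bijections between
\begin{enumerate}
\item[$(a)$] Hopf algebra quotients of $\Oe$;
\item[$(b)$] subgroup data;
\item[$(c)$] triples $(I_+,I_-,\Lambda)$, where $\Lambda$ is a closed subgroup
of $\Lt$.
\end{enumerate}
\end{mtheorem}

\begin{mtheorem}\label{thm:finite}
Under these bijections, a quotient is finite-dimensional if and only if $\Ga$,
or equivalently $\Lambda$, is finite.
\end{mtheorem}

Section \ref{sec:construct} attaches a quotient $A_\D$ to each datum, describes
it as an extension, and determines the order relation among these quotients.
Section \ref{sec:determine} shows that every quotient arises in this way, and
ends by comparing our data with those of \cite{AG}.

\subsection{Conventions}
We work over $\CC$ and use Sweedler's notation. The antipode is $\SS$, the
counit is $\varepsilon$, and $Z^+$ is the augmentation ideal of a Hopf algebra
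$Z$. Comodules are right comodules. A \emph{quotient} is always a Hopf algebra
quotient, and two quotients of $\Oe$ are equal when they have the same kernel.
By Cartier's theorem, commutative Hopf algebras are reduced. So the Hopf ideals
of the coordinate ring of an affine algebraic group are the ideals of its closed
subgroups.

We normalize the form on $P$ so that $d_i=(\alpha_i,\alpha_i)/2\in\{1,2,3\}$,
with $d_i=1$ for short roots. Then $\epsilon_i=\epsilon^{d_i}$ has order $\ell$.
Rational powers of $\epsilon$ are defined by a fixed choice of $\log\epsilon$.

\subsection{Definitions}
Let $U$ be the complex form of the divided power quantum group
$\Ga_\epsilon(\g)$ of \cite{DL}. It is generated by a cocommutative Hopf
subalgebra $U^0$, which contains group-like elements $K_i$ of order $\ell$, and
by elements $E_i^{(m)},F_i^{(m)}$, $m\ge1$, with
\begin{equation}\label{eq:coproduct}
\begin{aligned}
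\Delta(E_i^{(m)})&=\sum_{a+b=m}\epsilon_i^{ab}\,E_i^{(a)}K_i^b\ot E_i^{(b)},\\
\Delta(F_i^{(m)})&=\sum_{a+b=m}\epsilon_i^{ab}\,F_i^{(a)}\ot K_i^{-a}F_i^{(b)}.
\end{aligned}
\end{equation}
The Frobenius--Lusztig kernel $\uu$ is the Hopf subalgebra generated by the
$E_i$, $F_i$ and $K_i$. The $K_i$ form a basis of a group
$\TT\simeq(\ZZ/\ell)^n$. The algebra $\Oe$ is the Hopf algebra of matrix
coefficients defined in \cite{DL}. We use the following standard results.

\smallbreak\noindent
\textbf{(F1)} \cite[4.1, 6.1]{DL} There is a perfect Hopf pairing between $\Oe$
and $U$. It makes each finite-dimensional $\Oe$-comodule a $U$-module, with the
same subobjects and morphisms. These modules are sums of weight spaces, and they
include the simple module $V(\lambda)$ of each dominant highest weight $\lambda$.

\smallbreak\noindent
\textbf{(F2)} \cite{L2}, \cite[\S\S6--7]{DL}, \cite[III.7.10]{BG} The Frobenius
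map $\Fr:U\to U(\g)$ sends $U^0$ onto $U(\lieh)$. It sends $E_i^{(m)}$ and
$F_i^{(m)}$ to $e_i^k/k!$ and $f_i^k/k!$ if $m=k\ell$, and to $0$ if
$\ell\nmid m$. The simple $G$-module of highest weight $\lambda$ pulls back to
$V(\ell\lambda)$. The transpose of $\Fr$ embeds $\OO(G)$ as a central Hopf
subalgebra of $\Oe$, over which $\Oe$ is a finitely generated module; so $\Oe$
is noetherian. Restriction to $\uu$ induces an isomorphism
$\Oe/\OO(G)^+\Oe\simeq\uu^*$.

\smallbreak\noindent
\textbf{(F3)} \cite{L2}, \cite[Thm.~3.1]{AS} Let $\R^+$ and $\R^-$ be the
subalgebras generated by the $E_i$ and by the $F_i'=F_iK_i$, respectively.
Multiplication $\R^-\ot\R^+\ot\CC\TT\to\uu$ is bijective. The algebras $\R^\pm$
are Nichols algebras: in each degree $d\ge1$, the component of degree
$(1,\dots,1)$ of the iterated coproduct is injective.

\smallbreak\noindent
\textbf{(F4)} \cite[Prop.~7.1]{L1}, \cite[\S11.2]{CP} In $V(\varpi_i)$, the
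common kernel of $E_1,\dots,E_n$ is the highest weight line. Symmetrically, the
common kernel of $F_1,\dots,F_n$ is the lowest weight line.

\smallbreak\noindent
\textbf{(F5)} \cite[4.1.2, 32.1.5]{L3} For finite-dimensional $\Oe$-comodules
$V,W$ there is an isomorphism of comodules $c_{V,W}:V\ot W\to W\ot V$ with
\[
c_{V,W}(x\ot w)=\epsilon^{-(\lambda,\mu)}\,\Theta(w\ot x)
\qquad(x\in V_\lambda,\ w\in W_\mu).
\]
Here $\Theta=\sum_{\nu\ge0}\Theta_\nu$, with
$\Theta_\nu\in U^-_{-\nu}\ot U^+_\nu$, $\Theta_0=1\ot1$ and
$\Theta_{\alpha_j}=-(\epsilon_j-\epsilon_j^{-1})F_j\ot E_j$. The subalgebras
$U^+$ and $U^-$ are generated by the $E_i^{(m)}$ and by the $F_i^{(m)}$.

\smallbreak\noindent
\textbf{(F6)} \cite[Thm.~3.3]{S} A noetherian Hopf algebra is faithfully flat
over each of its central Hopf subalgebras.

\medbreak
A quotient $q:\Oe\to A$ has two invariants. The first is the closed subgroup
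$\Ga_A\subseteq G$ with $q(\OO(G))=\OO(\Ga_A)$. The second is
\[
Y_A=\{y\in\uu:\ \langle\Ker q,y\rangle=0\}.
\]
By (F2), $Y_A$ is the Hopf subalgebra of $\uu$ dual to $A/\OO(\Ga_A)^+A$.

\subsection{Hopf subalgebras of the Frobenius--Lusztig kernel}
The \emph{type} of a Hopf subalgebra $Y\subseteq\uu$ is the pair of sets
$I_+=\{i:E_i\in Y\}$ and $I_-=\{i:F_i\in Y\}$. By \eqref{eq:coproduct}, $Y$
contains the group $\TT_I$ generated by the $K_i$, $i\in I$. For a group
$\TT_I\subseteq\Sigma\subseteq\TT$, let $\uu(\Sigma,I_+,I_-)$ be the Hopf
subalgebra generated by $\Sigma$, the $E_i$ with $i\in I_+$ and the $F_i$ with
$i\in I_-$. The next lemma is due to M\"uller \cite[Thm.~6.3]{M1}.

\begin{lemma}\label{lem:sub}
If $Y\subseteq\uu$ is a Hopf subalgebra of type $(I_+,I_-)$, then
$Y=\uu(Y\cap\TT,I_+,I_-)$.
\end{lemma}

\begin{proof}
Call the $E_i$ and $F_i'$ \emph{letters}. Both letters with index $i$ satisfy
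$\Delta(x)=x\ot1+K_i\ot x$. By (F3), $\uu$ is the direct sum of the spaces
$\uu_{\beta,\gamma,g}=\R^-_\beta\R^+_\gamma g$, where $g\in\TT$ and
$\beta,\gamma\in\NN^n$ count the letters. The total number of letters makes
$\uu=\bigoplus_d\uu(d)$ a graded coalgebra. The space $\uu(0)$ has basis $\TT$,
and $\uu(1)$ has basis the $xh$, with $x$ a letter and $h\in\TT$. We extend the
coordinate functionals of these bases by zero to the other degrees.

Suppose first that $y\in Y$ has degree at most $1$ and involves $xh$, where $x$
has index $i$. We claim that $x,h\in Y$. Apply the coordinate functionals of
$K_ih$ and $h$ to the outer factors of $y\sw1\ot y\sw2\ot y\sw3$. This gives
$(aE_i+bF_i')h\in Y$, where $a$ and $b$ are the coefficients of $E_ih$ and
$F_i'h$ in $y$. The coproduct of this element shows that $h,K_ih\in Y$.
Conjugation by $K_i$ has the distinct eigenvalues $\epsilon_i^{\pm2}$ on $E_i$
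and $F_i'$, so $x\in Y$.

For $d\ge1$, let $\Delta_d:\uu(d)\to\uu(1)^{\ot d}$ be the component of the
iterated coproduct. It maps $\uu_{\beta,\gamma,g}$ into the span of the tensors
\begin{equation}\label{eq:path}
x_1h_1\ot\dots\ot x_dh_d,\qquad
x_1,\dots,x_d\text{ counted by }(\beta,\gamma),\quad h_d=g.
\end{equation}
It is injective on $\uu_{\beta,\gamma,g}$ by (F3). Indeed, for
$f\in\R^-_\beta$ and $e\in\R^+_\gamma$, the part of $\Delta_d(feg)$ in which all
letters $F'_i$ come first is
$\Delta_{|\beta|}(fK^\gamma g)\ot\Delta_{|\gamma|}(eg)$, where
$K^\gamma=\prod_iK_i^{\gamma_i}$ and an empty factor is omitted.

Now let $y\in Y$ have top degree $d\ge1$, with a nonzero component in
$\uu_{\beta,\gamma,g}\subseteq\uu(d)$. Some tensor \eqref{eq:path} then occurs
in $y\sw1\ot\dots\ot y\sw d$. Fix $k$, and apply the coordinate functional of
$x_jh_j$ to the $j$-th factor for all $j\ne k$. The result is an element of $Y$
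of degree at most $1$ involving $x_kh_k$. By the claim, $Y$ contains
$x_1,\dots,x_d$ and $g$. Hence the top degree part of $y$ lies in
$\uu(Y\cap\TT,I_+,I_-)\subseteq Y$, and we may subtract it and use induction on
$d$. In degree $0$, the subcoalgebra $Y\cap\CC\TT$ is spanned by $Y\cap\TT$.
\end{proof}

\subsection{Hopf ideals and central Hopf subalgebras}
The following is a standard form of descent; compare \cite{T},
\cite[Prop.~3.4]{M2}, and Masuoka's lemma in \cite[Lemma 1.14]{AG}.

\begin{lemma}\label{lem:descent}
Let $Z$ be a central Hopf subalgebra of a noetherian Hopf algebra $A$, and let
$\pi:A\to H=A/Z^+A$ be the projection.
\begin{enumerate}
\item[$(a)$] $Z=\{x\in A:\ x\sw1\ot\pi(x\sw2)=x\ot1\}$. Thus the sequence
$1\to Z\to A\to H\to1$ is exact.
\item[$(b)$] The maps $\ia\mapsto\ia A$ and $J\mapsto J\cap Z$ are inverse
bijections between the Hopf ideals of $Z$ and the Hopf ideals of $A$ contained
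in $Z^+A$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $b\mapsto\SS(b\sw1)\ot b\sw2\in A\ot_ZA$ vanishes on $Z^+A$. So it
induces $\kappa:H\to A\ot_ZA$, and for all $x\in A$,
\begin{equation}\label{eq:kappa}
1\ot x=x\sw1\,\kappa(\pi(x\sw2))\quad\text{in }A\ot_ZA.
\end{equation}

$(a)$ One inclusion is clear. If $x\sw1\ot\pi(x\sw2)=x\ot1$, then
\eqref{eq:kappa} gives $1\ot x=x\ot1$, and $x\in Z$ by (F6).

$(b)$ By (F6), $\ia A\cap Z=\ia$. Let $J\subseteq Z^+A$ be a Hopf ideal, put
$\ia=J\cap Z$, and let $x\in J$. Then $x\sw1\ot\pi(x\sw2)\in J\ot H$. By
\eqref{eq:kappa}, $1\ot x$ vanishes in
$(A/J)\ot_ZA=(A/J)\ot_{Z/\ia}(A/\ia A)$. Since $A/J$ is faithfully flat over
$Z/\ia$, again by (F6), we get $x\in\ia A$.
\end{proof}

\section{Constructing quantum subgroups}\label{sec:construct}

Fix $I_+$ and $I_-$, and write
\[
\uu(\liel)=\uu(\TT,I_+,I_-),\qquad \uu_0(\liel)=\uu(\TT_I,I_+,I_-).
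\]

\subsection{First step: the quantum stabilizer}
Let $U_L\subseteq U$ be the Hopf subalgebra generated by $U^0$, the $E_i^{(m)}$
with $i\in I_+$ and the $F_i^{(m)}$ with $i\in I_-$. Let $\Ol$ be the quotient
of $\Oe$ obtained by restricting functions to $U_L$.

Choose a highest weight vector $v_i^+\in V(\varpi_i)$ and a lowest weight vector
$v_i^-\in V(\varpi_i)^*$. The module $V(\varpi_i)^*$ is again fundamental. We
have
\begin{equation}\label{eq:lines}
F_j^{(m)}v_i^+=0=E_j^{(m)}v_i^-\quad(j\ne i,\ m\ge1),\qquad
F_iv_i^+\ne0\ne E_iv_i^-.
\end{equation}
We say that a quotient $A$ of $\Oe$ \emph{fixes the lines} if $\CC v_i^+$ for
$i\notin I_-$ and $\CC v_i^-$ for $i\notin I_+$ are $A$-subcomodules.

\begin{prop}\label{prop:stab}
The quotient $\Ol$ fixes the lines, and every quotient that fixes the lines
factors through it. Its invariants are $L$ and $\uu(\liel)$, and $\uu(\liel)$
has type $(I_+,I_-)$.
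\end{prop}

\begin{proof}
A line $\CC v$ is an $A$-subcomodule if and only if the matrix coefficients
$\langle f,v\sw0\rangle v\sw1$ with $f(v)=0$ vanish in $A$. These coefficients
span a coideal. So, for our lines, they and their iterated antipodes generate a
Hopf ideal. The quotient $B$ by this ideal is the largest one that fixes the
lines. By \eqref{eq:lines}, $U_L$ stabilizes the lines, so $B$ maps onto $\Ol$.

A function on $G$ that annihilates $\Fr(U_L)=U(\liel)$ vanishes on the connected
group $L$. Also $\uu(\liel)\subseteq U_L$. Hence
\begin{equation}\label{eq:sandwich}
L\subseteq\Ga_{\Ol}\subseteq\Ga_B,\qquad
\uu(\liel)\subseteq Y_{\Ol}\subseteq Y_B.
\end{equation}
We show that these are equalities. Since $Y_B$ stabilizes the lines, it has type
$(I_+,I_-)$ by \eqref{eq:lines}. So $Y_B=\uu(\liel)$ by Lemma \ref{lem:sub}.

For $i\notin I_-$, the vector $(v_i^+)^{\ot\ell}\in V(\varpi_i)^{\ot\ell}$ spans
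a $B$-subcomodule. It is a highest weight vector, so the $U$-module it generates
maps onto $V(\ell\varpi_i)$. Thus the highest weight line of $V(\ell\varpi_i)$
is a $B$-subcomodule. By (F2), this says that $\Ga_B$ stabilizes the highest
weight line of the $i$-th fundamental representation of $G$. The same argument
applies to $v_i^-$ for $i\notin I_+$. Therefore $\Ga_B\subseteq L$.

The equalities in \eqref{eq:sandwich} show that the kernel of $B\to\Ol$ meets
$\OO(\Ga_B)$ trivially and lies in $\OO(\Ga_B)^+B$. It is zero by Lemma
\ref{lem:descent}$(b)$.
\end{proof}

\subsection{Second step: a larger central subalgebra}
For $i\in I^c$, let $\chi_i\in\Ol$ be the group-like element given by the
coaction on $\CC v_i^+$. It is a character of $U_L$ which kills the generators
$E_j^{(m)}$, $F_j^{(m)}$ and satisfies $\chi_i(K_j)=\epsilon_i^{\delta_{ij}}$.
The passage from $(v_i^+)^{\ot\ell}$ to $V(\ell\varpi_i)$ in the last proof
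shows that
\begin{equation}\label{eq:power}
\chi_i^\ell=\varpi_i\quad\text{in }\OO(L)\subseteq\Ol.
\end{equation}

\begin{prop}\label{prop:cover}
The subalgebra $Z_L$ generated by $\OO(L)$ and the $\chi_i$ is a central Hopf
subalgebra of $\Ol$, isomorphic to $\OO(\Lt)$. Restriction to $\uu_0(\liel)$
induces an isomorphism $\Ol/Z_L^+\Ol\simeq\uu_0(\liel)^*$.
\end{prop}

\begin{proof}
The algebra endomorphisms $(\chi_i\ot\id)\Delta$ and $(\id\ot\chi_i)\Delta$ of
$U_L$ agree on $U^0$, which is cocommutative. By \eqref{eq:coproduct} they agree
on the other generators, because $\chi_i(K_j)=1$ for $j\in I$. Hence $\chi_i$ is
central.

We have $\OO(\Lt)=\OO(L)[z_i:i\in I^c]/(z_i^\ell-\varpi_i)$, where
$z_i(g,z)=z(\varpi_i)$. By \eqref{eq:power}, the assignment $z_i\mapsto\chi_i$
defines an $\OO(L)$-linear Hopf algebra map $\OO(\Lt)\to\Ol$ with image $Z_L$.
To see that it is injective, let $g\in\TT$ act on $\Ol$ by the automorphism
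$f\mapsto f\sw1\langle f\sw2,g\rangle$. This action fixes $\OO(L)$ pointwise.
The monomials $\prod_i\chi_i^{a_i}$, $0\le a_i<\ell$, are units and are
eigenvectors for distinct characters of $\TT$. So they are linearly independent
over $\OO(L)$.

The dual of $\Ol/Z_L^+\Ol$ is a Hopf subalgebra $Y\subseteq\uu(\liel)$. The
generators of $Z_L$ restrict to scalar multiples of the counit on
$\uu_0(\liel)$, so $\uu_0(\liel)\subseteq Y$. Thus $Y$ has type $(I_+,I_-)$. An
element $g\in Y\cap\TT$ has $\chi_i(g)=1$ for all $i\in I^c$, so $g\in\TT_I$.
Lemma \ref{lem:sub} gives $Y=\uu_0(\liel)$.
\end{proof}

From now on we identify $Z_L$ with $\OO(\Lt)$. Each $g\in\TT$ is a character of
$\Ol$, and so defines a point of $\Lt$. This identifies the subgroup of $\TT$
generated by the $K_i$, $i\in I^c$, with the kernel $\TT_{I^c}$ of $\Lt\to L$.
Thus $\TT=\TT_I\times\TT_{I^c}$.

\subsection{Third step: the quotient attached to a datum}
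For a subgroup datum $\D$, let $N^\perp\subseteq\TT_{I^c}$ be the annihilator of
$N$, and put
\[
\Lambda_\D=\{(g,z)\in\Ga\times\Hom(X,\CC^\times):\
z(\lambda)=\delta(\lambda)(g)\text{ for all }\lambda\in\Nt\}.
\]
The next statement is a version of Goursat's lemma.

\begin{lemma}\label{lem:goursat}
The map $\D\mapsto\Lambda_\D$ is a bijection from the subgroup data with the
given $I_\pm$ to the closed subgroups of $\Lt$. The group $\Lambda_\D$ projects
onto $\Ga$ with kernel $N^\perp$.
\end{lemma}

\begin{proof}
By \eqref{eq:delta}, $\Lambda_\D\subseteq\Lt$. Every homomorphism
$\Nt\to\CC^\times$ extends to $X$, so $\Lambda_\D$ projects onto $\Ga$. The
kernel is $N^\perp$. Hence $\Lambda_\D$ determines $\Ga$ and $N$, and then
$\delta$.

Given a closed subgroup $\Lambda\subseteq\Lt$, let $\Ga$ be its image in $L$ and
let $N$ be the annihilator of $\Lambda\cap\TT_{I^c}$. For $\lambda\in\Nt$, the
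character $(g,z)\mapsto z(\lambda)$ of $\Lambda$ descends to a character
$\delta(\lambda)$ of $\Ga$. This defines a subgroup datum $\D$ with
$\Lambda\subseteq\Lambda_\D$. The two groups have the same image in $L$ and the
same intersection with $\TT_{I^c}$, so they are equal.
\end{proof}

Let $\ia_\D\subseteq\OO(\Lt)$ be the ideal of $\Lambda_\D$, and define
\[
A_\D=\Ol/\ia_\D\Ol.
\]

\begin{theorem}\label{thm:construct}
The quotient $A_\D$ has invariants $\Ga$ and
$Y=\uu(\TT_I\times N^\perp,I_+,I_-)$, and $Y$ has type $(I_+,I_-)$. There are
central exact sequences
\begin{gather*}
1\to\OO(\Ga)\to A_\D\to Y^*\to1,\\
1\to\OO(\Lambda_\D)\to A_\D\to\uu_0(\liel)^*\to1.
\end{gather*}
\end{theorem}

\begin{proof}
By Lemma \ref{lem:descent}$(b)$, the image of $\OO(\Lt)$ in $A_\D$ is
$\OO(\Lambda_\D)$. So the image of $\OO(L)$ is $\OO(\Ga)$. Since
$\ia_\D\subseteq Z_L^+$, Proposition \ref{prop:cover} gives
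$\uu_0(\liel)\subseteq Y_{A_\D}\subseteq\uu(\liel)$, which determines the type.
An element of $\TT_{I^c}$ lies in $Y_{A_\D}$ exactly when it annihilates
$\ia_\D$, that is, when it lies in $\Lambda_\D\cap\TT_{I^c}=N^\perp$. So
$Y_{A_\D}=Y$ by Lemma \ref{lem:sub}. Both sequences are exact by Lemma
\ref{lem:descent}$(a)$.
\end{proof}

\subsection{Relations between quantum subgroups}
Let $\D$ and $\D'$ be subgroup data. If $I'_\pm\subseteq I_\pm$, then
$L'\subseteq L$ and $X\subseteq X'$. So there is a homomorphism
$p:\Lt'\to\Lt$, $p(g,z)=(g,z|_X)$.

\begin{prop}\label{prop:order}
The map $\Oe\to A_{\D'}$ factors through $A_\D$ if and only if
$I'_\pm\subseteq I_\pm$ and $p(\Lambda_{\D'})\subseteq\Lambda_\D$. In
particular, $A_\D=A_{\D'}$ only if $\D=\D'$.
\end{prop}

\begin{proof}
A factorization gives $Y_{A_{\D'}}\subseteq Y_{A_\D}$, hence
$I'_\pm\subseteq I_\pm$. Assume these inclusions. Then $U_{L'}\subseteq U_L$,
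and the restriction map $\Ol\to\OO_\epsilon(L')$ sends $\chi_i$ to $\chi_i$. So
it induces $p^*:\OO(\Lt)\to\OO(\Lt')$. The composite $\Ol\to A_{\D'}$ kills
$\ia_\D$ if and only if $p^*(\ia_\D)$ vanishes on $\Lambda_{\D'}$, which means
$p(\Lambda_{\D'})\subseteq\Lambda_\D$. The last assertion follows from Lemma
\ref{lem:goursat}.
\end{proof}

\section{Determining quantum subgroups}\label{sec:determine}

\subsection{Lifting a stable line}
Let $A$ be any quotient of $\Oe$. Put $Z=\OO(\Ga_A)$, and let
$\pi:A\to H=A/Z^+A=Y_A^*$ be the projection.

\begin{prop}\label{prop:lift}
Let $V$ be a finite-dimensional $\Oe$-comodule, and let $v\in V$ be a nonzero
weight vector such that $\CC v$ is stable under $Y_A$. Let
$t=v\sw0\ot v\sw1\in V\ot A$ be its image under the coaction of $A$.
\begin{enumerate}
\item[$(a)$] If $v$ is killed by all $E_j^{(m)}$, $m\ge1$, then
$(E_j\ot\id)t=0$ for all $j$.
\item[$(b)$] If $v$ is killed by all $F_j^{(m)}$, $m\ge1$, then
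$(F_j\ot\id)t=0$ for all $j$.
\end{enumerate}
\end{prop}

\begin{proof}
Regard $V\ot A$ as an $A$-bimodule through the second factor. The map
$x\ot a\mapsto x\sw0\ot x\sw1a$ is bijective, with inverse
$x\ot a\mapsto x\sw0\ot\SS(x\sw1)a$. In particular, $a\mapsto ta$ is injective.
By hypothesis, $H$ coacts on $\CC v$ by a group-like element $\chi$. Hence
\begin{equation}\label{eq:semi}
v\sw0\ot v\sw1\ot\pi(v\sw2)=t\ot\chi.
\end{equation}
We prove $(a)$ in three steps.

\smallbreak\noindent\emph{Step 1: $At\subseteq tA$.}
Since $Z$ is central, the adjoint action $a\triangleleft b=\SS(b\sw1)\,a\,b\sw2$
of $A$ on itself factors through $H$. As $ab=b\sw1(a\triangleleft b\sw2)$,
equation \eqref{eq:semi} gives $at=t\,(a\triangleleft\chi)$.

\smallbreak\noindent\emph{Step 2: $(\xi\ot\id)t\in tA$ for a nilpotent operator
$\xi$ on $V$ with $\Ker\xi=\Ker E_j$.}
Let $W=V(\varpi_j)$ and $c=c_{V,W}$. Consider the right $A$-linear map
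\[
\phi:W\ot A\to W\ot V\ot A,\qquad \phi(w\ot a)=c(v\sw0\ot w)\ot v\sw1a.
\]
Let $w$ be a weight vector. By (F5) and the hypothesis on $v$, we have
$c(v\ot w)=s\,w\ot v$ for a scalar $s$. Since $c$ is a comodule map, Step 1 gives
\[
\phi(w\sw0\ot w\sw1)=c(v\sw0\ot w\sw0)\ot v\sw1w\sw1
=s\,w\sw0\ot w\sw1t\ \in\ W\ot tA.
\]
The elements $w\sw0\ot w\sw1$ generate the right $A$-module $W\ot A$, because
$w\ot1=w\sw0\ot w\sw1\SS(w\sw2)$. So the whole image of $\phi$ lies in
$W\ot tA$.

Take $w=v_j^+$. By (F5), the component of $\phi(w\ot1)$ in
$W_{\varpi_j-\alpha_j}\ot V\ot A$ is $F_jw\ot(\xi\ot\id)t$, where $\xi$ acts on
$V_\lambda$ as $-(\epsilon_j-\epsilon_j^{-1})\epsilon^{-(\lambda,\varpi_j)}E_j$.
On each weight space $\xi$ is a nonzero multiple of $E_j$. So it is nilpotent and
has the same kernel as $E_j$. Since $F_jw\ne0$, we get $(\xi\ot\id)t\in tA$.

\smallbreak\noindent\emph{Step 3: $(\xi\ot\id)t=0$.}
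Write $(\xi\ot\id)t=t\theta$ with $\theta\in A$. Apply $(\id\ot\pi)\Delta$ to
the factor $A$ on both sides. By \eqref{eq:semi},
\[
t\theta\ot\chi=t\theta\sw1\ot\chi\,\pi(\theta\sw2).
\]
Cancelling $t$ and $\chi$, we find $\theta\sw1\ot\pi(\theta\sw2)=\theta\ot1$. So
$\theta\in Z$ by Lemma \ref{lem:descent}$(a)$. On the other hand,
$t\theta^m=(\xi^m\ot\id)t=0$ for large $m$, so $\theta$ is nilpotent. As
$Z=\OO(\Ga_A)$ is reduced, $\theta=0$. This proves $(a)$.

\smallbreak
For $(b)$, take $W=V(\varpi_j)^*$ and $c=c_{W,V}^{-1}$ in Step 2. Again
$c(v\ot w)\in\CC\,w\ot v$ for every weight vector $w$, so the image of $\phi$
lies in $W\ot tA$. The term of degree $\alpha_j$ in $\Theta^{-1}$ is
$-\Theta_{\alpha_j}$. Hence, for $w=v_j^-$, the component of $\phi(w\ot1)$ in
$W_{\alpha_j-\varpi_j}\ot V\ot A$ is $E_jw\ot(\xi\ot\id)t$, where $\xi$ is a
nonzero multiple of $F_j$ on each weight space. Steps 1 and 3 are unchanged.
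\end{proof}

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:finite}}
Let $A$ be a quotient of $\Oe$, and let $(I_+,I_-)$ be the type of $Y_A$. By
Lemma \ref{lem:sub},
\[
\uu_0(\liel)\subseteq Y_A\subseteq\uu(\liel).
\]
By the second inclusion and \eqref{eq:lines}, $Y_A$ stabilizes $\CC v_i^+$ for
$i\notin I_-$ and $\CC v_i^-$ for $i\notin I_+$. Proposition \ref{prop:lift} and
(F4) show that $A$ fixes these lines. So $A=\Ol/J$ for a Hopf ideal $J$, by
Proposition \ref{prop:stab}.

By the first inclusion, $J$ annihilates $\uu_0(\liel)$. So $J\subseteq Z_L^+\Ol$
by Proposition \ref{prop:cover}. By Lemma \ref{lem:descent}$(b)$, $J$ is
generated by the ideal of a closed subgroup $\Lambda\subseteq\Lt$. Thus $A=A_\D$
for the datum $\D$ with $\Lambda_\D=\Lambda$. Together with Lemma
\ref{lem:goursat} and Proposition \ref{prop:order}, this proves Theorem
\ref{thm:main}.

Finally, $A_\D$ contains $\OO(\Ga)$, and it is a finitely generated
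$\OO(\Ga)$-module by (F2). This proves Theorem \ref{thm:finite}. \qed

\subsection{Comparison with the original data}
Call a tuple $(I_+,I_-,N,\Ga,\delta)$ with $\delta\in\Hom(N,\widehat\Ga)$ an
\emph{untwisted datum}. Untwisted data are the equivalence classes of the
subgroup data of \cite{AG}. By the proof of Lemma \ref{lem:goursat}, they
describe the closed subgroups of $L\times\TT_{I^c}$ instead of those of $\Lt$.
The cover $\Lt\to L$ need not split: for $I=\emptyset$ it is the $\ell$-th power
map of $T$.

\begin{example}\label{ex:counter}
Let $I_\pm=\emptyset$. Then $L=T$ and $\Ol$ is the group algebra $\CC[P]$, in
which $\OO(T)$ sits as $\CC[\ell P]$. Take $N=P/\ell P$, a subgroup
$\Ga\subseteq T$ of order $\ell$, and the trivial $\delta:N\to\widehat\Ga$.
For this untwisted datum, \cite[Thm.~2.17]{AG} asserts that there is a Hopf
algebra map $\CC[P]\to\OO(\Ga)$ which is surjective on $\CC[\ell P]$. But such a
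map sends $P$ into $\widehat\Ga$, a group of order $\ell$. So it sends $\ell P$
to $1$, a contradiction.

No relabelling of the data can repair this while keeping the dimensions. For
$G=SL_2$ and $\ell$ prime, Theorems \ref{thm:main} and \ref{thm:construct} give
exactly one quotient of dimension $\ell$, namely $\CC[P/\ell P]$. However,
$\ell+1$ untwisted data have $|\Ga|\dim\uu(\TT_I\times N^\perp,I_+,I_-)=\ell$:
one with $N=0$ and $\Ga=1$, and $\ell$ with $|N|=|\Ga|=\ell$.
\end{example}

The source of the error is \cite[Lemma 1.10]{AG}. The map $U\to\uu$ defined there
is the identity on $\uu$ and kills $E_i^{(\ell)}$. It is not an algebra map,
because $[E_i^{(\ell)},F_i]$ is a nonzero element of $\uu$. It is used in
\cite[Lemma 2.16]{AG} to obtain central group-like elements of finite order in
place of our $\chi_i$, which satisfy \eqref{eq:power} instead.

The following corollary says exactly how much of the original parametrization
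survives.

\begin{cor}\label{cor:printed}
\leavevmode
\begin{enumerate}
\item[$(a)$] Fix $I_\pm$, $N$ and $\Ga\subseteq L$. A quotient with invariants
$\Ga$ and $\uu(\TT_I\times N^\perp,I_+,I_-)$ exists if and only if the
homomorphism $\ell X\to\widehat\Ga$, $\ell\lambda\mapsto\lambda|_\Ga$, extends
to $\Nt$. In that case these quotients are in bijection with
$\Hom(N,\widehat\Ga)$, as asserted in \cite{AG}. An extension exists, for
instance, if $N=0$ or if $\Ga$ is finite of order prime to $\ell$.
\item[$(b)$] As abstract sets, the quotients of $\Oe$ are in bijection with the
untwisted data, and the finite-dimensional quotients are in bijection with the
untwisted data with $\Ga$ finite.
\end{enumerate}
\end{cor}

\begin{proof}
$(a)$ By Theorems \ref{thm:main} and \ref{thm:construct}, these quotients
correspond to the solutions $\delta$ of \eqref{eq:delta}. If $\delta_0$ is one
solution, then $\delta\mapsto\delta\delta_0^{-1}$ identifies the solutions with
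$\Hom(N,\widehat\Ga)$. If $N=0$, then $\Nt=\ell X$. If $\Ga$ is finite of order
prime to $\ell$, then $\ell$-th roots exist uniquely in $\widehat\Ga$, and we
may take $\delta_0(\lambda)=(\lambda|_\Ga)^{1/\ell}$.

$(b)$ Each closed subgroup $\Ga\subseteq G$ occurs in at least one datum of each
kind: take $I_+=I_-=\{1,\dots,n\}$. It occurs in only finitely many, since
$\widehat\Ga$ is finitely generated and so $\Hom(N,\widehat\Ga)$ is finite. The
group $G$ has infinitely many finite subgroups. Hence subgroup data and
untwisted data both have the cardinality of the set of closed subgroups of $G$.
Those with $\Ga$ finite have the cardinality of the set of finite subgroups.
Now apply Theorems \ref{thm:main} and \ref{thm:finite}.
\end{proof}

\end{document}
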